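\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Convergence of moments for the stationary TASEP by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the height function of the stationary totally asymmetric simple exclusion process near a characteristic line. Baik, Ferrari and P\'ech\'e proved that its rescaled moments converge to those of the Baik--Rains distribution, and deduced the scaling limit of the two-point function. We give a short proof of their theorem. The associated last passage time is a convex function of a boundary parameter. This traps it between combinations of three random variables, each with an exponential moment given by an identity of Rains. Both tails are then bounded at once, with no asymptotic analysis and no estimate on geodesics or second class particles.
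\end{abstract}

\section{Introduction and result}

In the totally asymmetric simple exclusion process (TASEP) each site $j\in\Z$ is either occupied, $\eta_j=1$, or empty, $\eta_j=0$. The bonds carry independent Poisson clocks of rate one. When the clock of $(j,j+1)$ rings, a particle at $j$ moves to $j+1$ provided that this site is empty. We fix $\rho\in(0,1)$, write $\chi:=\rho(1-\rho)$, and start the process from the Bernoulli product measure of density $\rho$, which is invariant~\cite{Lig76}. The two-point function of this \emph{stationary TASEP} is
\begin{equation}
S(j,t):=\EE\big(\eta_j(t)\eta_0(0)\big)-\rho^2 .
\end{equation}

The height function $h_t(j)$ is determined by three rules: $h_0(0)=0$, $h_t(j)-h_t(j-1)=1-2\eta_j(t)$, and $h_t(j)$ goes up by two at each jump from $j$ to $j+1$. Its mean is $2\chi t+(1-2\rho)j$. Its variance determines $S$ through the formula \cite[Proposition 4.1]{PS01}
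\begin{equation}\label{eq:S}
8S(j,t)=\Var h_t(j+1)-2\Var h_t(j)+\Var h_t(j-1).
\end{equation}

For $w\in\R$ set $j_t(w):=\lfloor(1-2\rho)t+2w\chi^{1/3}t^{2/3}\rfloor$ and
\begin{equation}\label{eq:H}
H_t(w):=\frac{(1-2\chi)t+2w(1-2\rho)\chi^{1/3}t^{2/3}-h_t(j_t(w))}{2\chi^{2/3}t^{1/3}},
\qquad F_w(s,t):=\Pb(H_t(w)\le s).
\end{equation}
The centering in~\eqref{eq:H} differs from $\EE h_t(j_t(w))$ by at most one. Ferrari and Spohn \cite[Theorem 1.2 and Corollary 1.3]{FS06} proved that, for each fixed $w$,
\begin{equation}\label{eq:FS}
F_w(\cdot,t)\to F_w\quad\text{weakly as }t\to\infty,
\end{equation}
where $F_w$ is the Baik--Rains distribution function~\cite{BR00}. A formula for $F_w$ is given in~\cite{FS06}; we will not need it. Pr\"ahofer and Spohn~\cite{PS04} had predicted that the scaling limit of $S$ is governed by
\begin{equation}
g_{\rm sc}(w):=\int_\R s^2\,dF_w(s).
\end{equation}
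To derive this from~\eqref{eq:S} one needs convergence of the variance, which~\eqref{eq:FS} does not give. Baik, Ferrari and P\'ech\'e~\cite{BFP} closed the gap with the following theorem, of which we give a new proof.

\begin{theorem}\label{thm}
For every $\ell\in\N$,
\begin{equation}
\lim_{t\to\infty}\int_\R s^\ell\,dF_w(s,t)=\int_\R s^\ell\,dF_w(s),
\end{equation}
and the convergence is uniform for $w$ in any compact subset of $\R$.
\end{theorem}

The proof also covers $e^{\theta s}$ in place of $s^\ell$, for every $\theta\in\R$. As in~\cite{BFP}, the case $\ell=2$ gives the weak convergence of the rescaled two-point function to $\frac{\chi}{4}g_{\rm sc}''$.

\begin{cor}\label{cor}
For every smooth function $\varphi$ with compact support,
\begin{equation}
\lim_{t\to\infty}\int_\R 2\chi^{1/3}t^{2/3}S(j_t(w),t)\,\varphi(w)\,dw=\frac{\chi}{4}\int_\R g_{\rm sc}(w)\,\varphi''(w)\,dw .
\end{equation}
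\end{cor}

Given~\eqref{eq:FS}, the difficulty in Theorem~\ref{thm} is to bound both tails of $H_t(w)$ uniformly in $t$. In~\cite{BFP} the upper tail comes from the asymptotics of a Fredholm determinant formula. The lower tail comes from a comparison with the step initial condition, a trace inequality of Widom~\cite{Wid02}, and a saddle-point analysis of the trace.

Probabilistic methods were found later. Emrah, Janjigian and Sepp\"al\"ainen~\cite{EJS} gave a short proof of an identity of Rains~\cite{Rai00} for last passage percolation with boundary weights, and derived from it the upper tail of the stationary model. The lower tail has required more. It can be imported from estimates for the model without boundary weights, as in Bhatia~\cite{Bha20}. It can also be obtained by combining Rains' identity with bounds on the point where the optimal path leaves the boundary. This was done by Emrah, Georgiou and Ortmann~\cite{EGO} for last passage percolation, and by Landon and Sosoe~\cite{LS22} for polymers. In~\cite{LS23} Landon and Sosoe treated the ASEP by means of second class particles, and pointed out the consequence for its two-point function. These papers contain sharper or more general tail bounds than we need.

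Our proof is closest to \cite{EJS,EGO,LS22}. Lemma~\ref{lem:Rains}, its proof, and the treatment of the upper tail are taken from~\cite{EJS}. Convexity in the boundary parameter was used in~\cite{NS20,LS22}, together with estimates on the derivative in this parameter, that is, on the exit point. Our contribution is the lower bound in~\eqref{eq:sandwich} below, which we have not found in the literature. It uses a chord in place of a derivative, so that no exit point has to be estimated.

Beyond basic properties of the TASEP, the proof of Theorem~\ref{thm} quotes two results: the weak convergence~\eqref{eq:FS}, and the correspondence with last passage percolation stated in Section~\ref{sec:corr}. The original proof also starts from these two facts, and neither includes a tail estimate.

\section{Setting and strategy of the proof}\label{sec:setting}

Let $\xi_{p,q}$, for integers $p,q\ge0$, be independent exponential random variables of mean one. Given $a,b\in(\rho-1,\rho)$, put weight zero at the origin and, for $p,q\ge1$, the weights
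\begin{equation}
\frac{\xi_{p,0}}{1-\rho+a}\ \text{ at }(p,0),\qquad
\frac{\xi_{0,q}}{\rho-b}\ \text{ at }(0,q),\qquad
\xi_{p,q}\ \text{ at }(p,q).
\end{equation}
For integers $m,n\ge0$, the last passage time $L_{m,n}(a,b)$ is the largest total weight of an up-right lattice path from $(0,0)$ to $(m,n)$. The same variables $\xi_{p,q}$ are used for all $a,b$. We drop the indices $m,n$ when they are fixed, and we set
\begin{equation}
\mu(z):=\frac{m}{1-\rho+z}+\frac{n}{\rho-z}.
\end{equation}
The stationary TASEP corresponds to $a=b=0$. The main estimate is the first of the next two propositions. The second is its translation to the height function.

\begin{proposition}[Last passage time]\label{prop:L}
For all integers $m,n\ge0$ and all $0<\lambda\le\chi/6$,
\begin{equation}\label{eq:propL}
\EE\exp\Big(\frac{\lambda}{3}\,\big|L_{m,n}(0,0)-\mu(0)\big|\Big)\le 3\exp\Big(3\lambda^2|\mu'(0)|+72\chi^{-3}\lambda^3(m+n)\Big).
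\end{equation}
\end{proposition}

\begin{proposition}[Height function]\label{prop:H}
For all $\theta,W>0$ there are constants $C$ and $t_0$ such that
\begin{equation}
\EE\, e^{\theta|H_t(w)|}\le C,\qquad t\ge t_0,\quad |w|\le W .
\end{equation}
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $f(s)=s^\ell$ or $f(s)=e^{\theta s}$, and choose $K$ with $|f(s)|+|f'(s)|\le Ke^{K|s|}$. Fix $W>0$, and consider $w,w'\in[-W,W]$ and large $t$. By Proposition~\ref{prop:H}, the variables $f(H_t(w))$ are bounded in $L^2$. So~\eqref{eq:FS} implies that $M_t(w):=\EE f(H_t(w))$ converges to $M(w):=\int f\,dF_w$ for each $w$.

Uniformity comes from stationarity. Up to sign, $h_t(j_t(w))-h_t(j_t(w'))$ is a sum of $|j_t(w)-j_t(w')|$ independent variables of variance $4\chi$. Since also $\EE H_t(w)=O(t^{-1/3})$, we have
\begin{equation}
\EE\big(H_t(w)-H_t(w')\big)^2\le 2|w-w'|+Ct^{-2/3}.
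\end{equation}
Now $|f(x)-f(y)|\le K|x-y|(e^{K|x|}+e^{K|y|})$, so the Cauchy--Schwarz inequality and Proposition~\ref{prop:H} give
\begin{equation}
|M_t(w)-M_t(w')|\le C\big(|w-w'|+t^{-2/3}\big)^{1/2}.
\end{equation}
Letting $t\to\infty$ gives $|M(w)-M(w')|\le C|w-w'|^{1/2}$. Pointwise convergence on a finite $\varepsilon$-net of $[-W,W]$ now yields $\limsup_{t}\sup_{|w|\le W}|M_t(w)-M(w)|\le2C\varepsilon^{1/2}$, and $\varepsilon>0$ is arbitrary.
\end{proof}

The idea behind Proposition~\ref{prop:L} is the following. Rains' identity evaluates $\EE e^{(a-b)L(a,b)}$. It therefore controls the upper tail of $L(a,b)$ when $a>b$, and the lower tail when $a<b$. The upper bound extends to other values of $(a,b)$, because a path uses only one of the two axes. The lower bound does not pass from $L(-\lambda,0)$ to $L(0,0)$ by monotonicity, because $L(0,0)$ is the smaller of the two. However, $a\mapsto L(a,0)$ is convex. If $L(-\lambda,0)$ is not too small and $L(-2\lambda,0)$ is not too large, then $L(0,0)$ cannot be too small.

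\section{Proof of Proposition~\ref{prop:L}: last passage time}

\subsection{Rains' identity}

For completeness we include the proof of the identity. Its first step is the Burke property of \cite[Lemma 4.2]{BCS}, and its second step is the change of measure of \cite[Proposition 2.1]{EJS}.

\begin{lemma}[Rains~\cite{Rai00}]\label{lem:Rains}
For all $a,b\in(\rho-1,\rho)$,
\begin{equation}
\EE\,e^{(a-b)L_{m,n}(a,b)}=\exp\int_b^a\mu(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Write $L_{p,q}=L_{p,q}(b,b)$. We claim that along any down-right path from $(0,n)$ to $(m,0)$ the increments of $L$, taken rightwards or upwards, are independent and exponential, with rate $1-\rho+b$ on horizontal edges and $\rho-b$ on vertical edges. This is true for the path along the axes. Every other path is reached by repeatedly replacing the bottom and left sides of a unit square by its top and right sides.

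Let $(p,q)$ be the upper right corner of such a square, and let $I,J$ be the increments on its bottom and left sides. Since $L_{p,q}=\xi_{p,q}+\max\{L_{p-1,q},L_{p,q-1}\}$, the new increments are
\begin{equation}\label{eq:flip}
\xi_{p,q}+(I-J)^+\quad\text{and}\quad\xi_{p,q}+(J-I)^+ .
\end{equation}
With $\min\{I,J\}$ in place of $\xi_{p,q}$, these expressions equal $I$ and $J$. The two rates add up to one, so $\min\{I,J\}$ is exponential of mean one and independent of $I-J$. As $\xi_{p,q}$ is independent of the increments on the current path, the replacement~\eqref{eq:flip} preserves their joint law. This proves the claim. In particular, $L_{m,n}-L_{m,0}$ is a sum of $n$ independent exponential variables of rate $\rho-b$.

The law of the weights at $(1,0),\dots,(m,0)$ with parameter $a$ has density $\big(\frac{1-\rho+a}{1-\rho+b}\big)^m e^{-(a-b)L_{m,0}}$ with respect to their law with parameter $b$. Hence
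\[
\EE\,e^{(a-b)L_{m,n}(a,b)}
=\Big(\frac{1-\rho+a}{1-\rho+b}\Big)^m\,\EE\,e^{(a-b)(L_{m,n}-L_{m,0})}
=\Big(\frac{1-\rho+a}{1-\rho+b}\Big)^m\Big(\frac{\rho-b}{\rho-a}\Big)^n ,
\]
and the right-hand side equals $\exp\int_b^a\mu(z)\,dz$.
\end{proof}

\subsection{Both tails from convexity}

The weight of a fixed path has the form
\begin{equation}\label{eq:path}
\frac{A}{1-\rho+a}+\frac{B}{\rho-b}+D,
\end{equation}
where $A,B,D\ge0$ do not depend on $a,b$. Moreover $A=0$ or $B=0$, since the path cannot use both axes. If $B=0$ we may change $b$ without changing~\eqref{eq:path}, and if $A=0$ we may change $a$. Therefore
\begin{equation}
L(-2\lambda,0)\le U:=\max\{L(-2\lambda,-3\lambda),\,L(\lambda,0)\}.
\end{equation}
The expression~\eqref{eq:path} is nonincreasing and convex in $a$, and so is its maximum over paths. Thus $L(0,0)\le L(-2\lambda,0)$ and $2L(-\lambda,0)\le L(0,0)+L(-2\lambda,0)$. We obtain, for every realization of the weights,
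\begin{equation}\label{eq:sandwich}
2L(-\lambda,0)-U\ \le\ L(0,0)\ \le\ U .
\end{equation}

Set $Y_{a,b}:=(a-b)\big(L(a,b)-\mu(0)\big)$ and $Y:=\max\{Y_{-2\lambda,-3\lambda},\,Y_{\lambda,0},\,Y_{-\lambda,0}\}$. Then $\lambda(U-\mu(0))\le Y$ and $\lambda(L(-\lambda,0)-\mu(0))\ge-Y$. So~\eqref{eq:sandwich} gives
\begin{equation}
-3Y\le\lambda\big(L(0,0)-\mu(0)\big)\le Y .
\end{equation}
This forces $Y\ge0$, and hence $\frac{\lambda}{3}|L(0,0)-\mu(0)|\le Y$. The left-hand side of~\eqref{eq:propL} is therefore at most the sum of $\EE e^{Y_{a,b}}$ over the three pairs $(a,b)$ in the definition of $Y$.

Each of these pairs satisfies $|a-b|=\lambda$ and $|a|,|b|\le3\lambda\le\chi/2$. For $|z|\le\chi/2$ both denominators in $\mu(z)$ are at least $\chi/2$, so $|\mu''(z)|\le16\chi^{-3}(m+n)$. By Lemma~\ref{lem:Rains} and Taylor's formula,
\begin{equation}
\log\EE\,e^{Y_{a,b}}=\int_b^a\big(\mu(z)-\mu(0)\big)\,dz\le 3\lambda^2|\mu'(0)|+72\chi^{-3}\lambda^3(m+n).
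\end{equation}
This proves Proposition~\ref{prop:L}.\qed

\section{Proof of Proposition~\ref{prop:H}: height function}

\subsection{The TASEP as a last passage model}\label{sec:corr}

Reset the initial values at two sites to $\eta_0(0)=0$ and $\eta_1(0)=1$, keeping all other initial values and all clocks. Let $\widehat h_t$ be the height function of the resulting process, with $\widehat h_0(0)=0$. Then $h_0-2\le\widehat h_0\le h_0+2$. Common clocks preserve the order of height functions, so
\begin{equation}\label{eq:reset}
|\widehat h_t(j)-h_t(j)|\le2\qquad\text{for all }j,t .
\end{equation}

In the modified process, label the particles from right to left and the holes from left to right. Give label $0$ to the particle at site $1$ and to the hole at site $0$. For $m,n\ge0$ let $T_{m,n}$ be the time at which particle $n$ and hole $m$ change places, with $T_{0,0}=0$. We use the standard correspondence in the form given in \cite[Section 3.1]{BCS}: \emph{this exchange occurs across the bond $(m-n,m-n+1)$, and $T_{m,n}$ has the same law as $L_{m,n}(0,0)$.} The height $\widehat h_t(j)$ equals $j$ plus twice the largest label of a particle to the right of $j$ at time $t$. Consequently
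\begin{equation}\label{eq:corr}
\Pb\big(\widehat h_t(m-n)\ge m+n\big)=\Pb\big(L_{m,n}(0,0)\le t\big),\qquad m,n\ge0 .
\end{equation}

\subsection{Tail bounds}

Fix $\kappa>0$ and put $\lambda:=\kappa t^{-1/3}$. Below, the constants $C$ and the meaning of ``large $t$'' depend only on $\rho$, $W$ and $\kappa$. For $|w|\le W$ write $j:=j_t(w)$, $\widehat h:=\widehat h_t(j)$ and $\bar h:=2\chi t+(1-2\rho)j$. Since $j=(1-2\rho)t+O(t^{2/3})$, for large $t$ we have
\begin{equation}\label{eq:range}
\begin{aligned}
\bar h-|j|&=2\min\{\rho,1-\rho\}^2\,t+O(t^{2/3})\ge\chi^2t,\\
\bar h+|j|&=2\max\{\rho,1-\rho\}^2\,t+O(t^{2/3})\le2t .
\end{aligned}
\end{equation}

Consider a level $k\in j+2\Z$ with $k\ge|j|$. Set $y:=k-\bar h$, $m:=(k+j)/2$ and $n:=(k-j)/2$. Substitution gives
\begin{equation}
\mu(0)=t+\frac{y}{2\chi},\qquad
\mu'(0)=\frac{(1-2\rho)y-2\chi\big(j-(1-2\rho)t\big)}{2\chi^2},\qquad m+n=\bar h+y .
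\end{equation}
Thus $|\mu'(0)|\le C(t^{2/3}+|y|)$ and $m+n\le 2t+|y|$. Proposition~\ref{prop:L} and Markov's inequality give, for large $t$,
\begin{equation}\label{eq:markov}
\Pb\Big(|L_{m,n}(0,0)-\mu(0)|\ge\frac{|y|}{2\chi}\Big)\le C\exp\Big(-\frac{\lambda|y|}{6\chi}+C\lambda^2|y|\Big)\le Ce^{-\lambda|y|/2},
\end{equation}
where the last step uses $\chi\le1/4$ and $\lambda\to0$. By~\eqref{eq:corr}, the left-hand side of~\eqref{eq:markov} bounds $\Pb(\widehat h\ge k)$ if $y\ge0$, and it bounds $\Pb(\widehat h<k)$ if $y<0$. Rounding a real level up to $j+2\Z$ moves it by less than two and does not change these events. After increasing $C$, we therefore have
\begin{equation}\label{eq:tails}
\begin{aligned}
\Pb(\widehat h\ge\bar h+x)&\le Ce^{-\lambda x/2}\qquad\text{for }x\ge0,\\
\Pb(\widehat h<\bar h-x)&\le Ce^{-\lambda x/2}\qquad\text{for }0\le x\le\chi^2t .
\end{aligned}
\end{equation}
Here~\eqref{eq:range} ensures that all the levels involved are at least $|j|$.

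It remains to remove the restriction $x\le\chi^2t$. Since $\widehat h\ge\widehat h_0(j)\ge-|j|$, the event $\{\widehat h<\bar h-x\}$ is empty for $x\ge2t$, by~\eqref{eq:range}. For $0\le x<2t$ it is contained in $\{\widehat h<\bar h-\chi^2x/2\}$, to which~\eqref{eq:tails} applies. Hence
\begin{equation}
\Pb\big(|\widehat h-\bar h|>x\big)\le Ce^{-\chi^2\lambda x/4}\qquad\text{for all }x\ge0 .
\end{equation}
By~\eqref{eq:H} and~\eqref{eq:reset}, $2\chi^{2/3}t^{1/3}|H_t(w)|\le|\widehat h-\bar h|+3$. It follows that $\Pb(|H_t(w)|>s)\le Ce^{-\kappa\chi^{8/3}s/2}$ for all $s\ge0$. The choice $\kappa=4\theta\chi^{-8/3}$ proves Proposition~\ref{prop:H}.\qed

\section{Proof of Corollary~\ref{cor}}

This step is the same as in~\cite{BFP}. Since $\EE H_t(w)=O(t^{-1/3})$ uniformly in $w$, Theorem~\ref{thm} with $\ell=2$ shows that $V_t(w):=\Var H_t(w)$ converges to $g_{\rm sc}(w)$ uniformly on compact sets. Put $\delta:=(2\chi^{1/3}t^{2/3})^{-1}$ and
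\[
\Delta_\delta f(w):=\delta^{-2}\big(f(w+\delta)-2f(w)+f(w-\delta)\big).
\]
We have $j_t(w\pm\delta)=j_t(w)\pm1$ and $\Var h_t(j_t(w))=4\chi^{4/3}t^{2/3}V_t(w)$. So~\eqref{eq:S} reads $\delta^{-1}S(j_t(w),t)=\frac{\chi}{4}\Delta_\delta V_t(w)$, and therefore
\begin{equation}
\int_\R\delta^{-1}S(j_t(w),t)\,\varphi(w)\,dw=\frac{\chi}{4}\int_\R V_t(w)\,\Delta_\delta\varphi(w)\,dw .
\end{equation}
As $t\to\infty$, the functions $\Delta_\delta\varphi$ converge uniformly to $\varphi''$ and their supports stay in a fixed compact set. The right-hand side thus tends to $\frac{\chi}{4}\int_\R g_{\rm sc}(w)\varphi''(w)\,dw$.\qed

\end{document}
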